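\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gi}{\mathcal{G}^{\mathrm{int}}}
\newcommand{\Ge}{\mathcal{G}^{\mathrm{ext}}}
\newcommand{\Vi}{V^{\mathrm{int}}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

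\title{A short proof of the Weyl law and the resonance expansion
for Stark shape resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kameoka's two main theorems on semiclassical shape resonances of Stark
Hamiltonians, the Weyl law and the resonance expansion of the propagator,
are given a short self-contained proof.
Both are obtained by integrating over a single rectangle.
The expansion is proved for all times $t\ge C$ at once, and an elementary
commutator identity takes the place of the functional pseudodifferential
calculus.
\end{abstract}

\section{Introduction}
We consider, for fixed $\beta>0$ and small $h>0$, the Stark Hamiltonian
\[
P=-h^2\Delta+V_\beta(x),\qquad V_\beta(x)=\beta x_1+V(x),
\]
on $L^2(\R^n)$. Write $x=(x_1,x')$. By a cone we mean a set
$C(K,\rho)=\{|x'|\le K(x_1+\rho)\}$ with $K>0$ and $\rho\in\R$.
The space $C_b^\infty$ consists of the smooth functions whose derivatives
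of all orders $\ge0$ are bounded, and $L^\infty_{\mathrm{cone}}$ consists of
the bounded functions supported in some cone.
Our two assumptions are those of Kameoka~\cite{K}.

\begin{assumption}
$V\in C_b^\infty(\R^n;\R)$. For some cone $C(K_0,\rho_0)$ and some
$\delta_0>0$, $V$ extends holomorphically to
$\{x\in\C^n\mid \re x\notin C(K_0,\rho_0),\ |\im x|<\delta_0\}$,
and $\partial V(x)\to0$ in this set as $|\re x|\to\infty$.
\end{assumption}

Let $R_+(z)=(z-P)^{-1}$ for $\im z>0$. Fix
$\chi_1,\chi_2\in L^\infty_{\mathrm{cone}}$, each of them nonzero almost
everywhere on some nonempty open set. The resonances are the poles of the
meromorphic continuation of $\chi_1R_+(z)\chi_2$. They form the set
$\Res(P)$ and are counted with the multiplicity
\[
m_z=\rank\frac1{2\pi i}\oint_z\chi_1R_+(\zeta)\chi_2\,d\zeta .
\]
It is shown in \cite{K} that the continuation exists in
$\im z>-\beta\delta_0$ and that $m_z$ does not depend on $\chi_1,\chi_2$.
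We do not use that result: in the region which concerns us, the continuation
is constructed below. Earlier definitions of Stark resonances, for globally
analytic potentials, are due to Avron-Herbst~\cite{AH} and Herbst~\cite{H}.

Let $p=|\xi|^2+V_\beta(x)$. The trapped set $K_{[a,b]}$ consists of the points
of $p^{-1}([a,b])$ whose Hamilton trajectory has $x(t)$ bounded for $t\in\R$.

\begin{assumption}[shape resonance model]
Let $a<b$. The set $\{V_\beta\le b\}$ is the disjoint union of a nonempty
compact set $\Gi$ and a closed set $\Ge$, and no point $(x,\xi)$ of
$K_{[a,b]}$ has $x\in\Ge$.
\end{assumption}

The first result is the Weyl law, \cite[Theorem 3]{K}.

\begin{thm}\label{thm:weyl}
Suppose that Assumptions 1 and 2 hold. Then for some $S>0$,
\[
\lim_{h\to0}(2\pi h)^n\,\#\bigl(\Res(P)\cap([a,b]-i[0,e^{-S/h}])\bigr)
=\Vol(K_{[a,b]}).
\]
\end{thm}

The second is the resonance expansion, \cite[Theorem 4]{K}, where it is
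stated for smooth $\psi$. Remainders are measured in the operator norm on $L^2$.

\begin{thm}\label{thm:exp}
Suppose that Assumptions 1 and 2 hold. Let $\delta>0$, let
$\chi\in C_b^\infty\cap L^\infty_{\mathrm{cone}}$, and let $\psi$ be a bounded
Borel function vanishing outside $[a,b]$. Then there are $C>0$,
$a(h)\in(a-\delta,a)$ and $b(h)\in(b,b+\delta)$ such that, uniformly for $t\ge C$,
\[
\chi e^{-itP/h}\chi\psi(P)=\sum_{z\in\Res(P)\cap\Omega(h)}
\Res_{\zeta=z}\bigl(e^{-it\zeta/h}\chi R_+(\zeta)\chi\bigr)\psi(P)+\cO(h^\infty),
\]
where $\Omega(h)=[a(h),b(h)]-i[0,h]$.
\end{thm}

For decaying potentials, results of the first kind go back to
Helffer-Sj\"ostrand~\cite{HS} and Stefanov~\cite{St}. The second was proved by
Nakamura-Stefanov-Zworski~\cite{NSZ}, following Burq-Zworski~\cite{BZ}.
The proofs in \cite{K} follow \cite{NSZ}, and so does the recent proof of the
Weyl law in a magnetic field by Kameoka-Yoshida~\cite{KY}. In these works the
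resonances are grouped into exponentially small clusters. For the expansion,
\cite{K} treats two ranges of time separately, compares three propagators, and
develops a pseudodifferential calculus for functions of the non-elliptic
operator $P$. The proof below is shorter for three reasons.

First, we write both sides of Theorem~\ref{thm:exp} as integrals over the same
rectangle. The upper halves agree, the bottom side is small for $t\ge C$, and
on the two remaining segments the integrands cancel by a telescoping commutator
identity. This needs no splitting of time, no comparison of propagators, no
almost analytic extension and no symbolic calculus for $\psi(P)$.

Second, one factorization, formula \eqref{eq:factor}, gives the meromorphic
continuation, the resolvent bound and the number of resonances in the
rectangle. It replaces both the clusters and the separate Fredholm theory of
the distorted operator.

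Third, we distort by a fixed amount along a vector field whose derivative is
$\cO(|x|^{-1})$. The distortion is then plainly a small perturbation of $P$,
and the non-trapping estimate follows from one application of G\r{a}rding's
inequality.

The individual tools are known. Complex distortion is due to
Hunziker~\cite{Hu}. Distorting outside a cone along the gradient of a convex
function is the idea of \cite{K} (see also \cite[section 4.5]{DZ}); we only
change the function. Conjugation by an escape function with a logarithmic
weight comes from Martinez~\cite{M} and Sj\"ostrand-Zworski~\cite{SZ}, and
escape functions built by integrating along the flow from
G\'erard-Sj\"ostrand~\cite{GS}. Comparison with an interior and an exterior
operator is classical \cite{CDKS,HS}. The factorization is of Birman-Schwinger
type, and Lemma~\ref{lem:tunnel} is a Combes-Thomas estimate~\cite{CT}.
We also claim no novelty for the idea that $\psi(P)$ makes the incoming and
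outgoing resolvents cancel on the sides of the contour; compare \cite{BZ} and
the barrier-top expansion of Bony-Fujii\'e-Ramond-Zerzeri
\cite[section 6]{BFRZ}.

No result of \cite{K} is used. We rely on the following textbook facts.
As usual $D=-i\partial$, $\jx=(1+|x|^2)^{1/2}$, and $f^W$ is the semiclassical
Weyl quantization of $f$. For an order function $m$, $S(m)$ is the class of
symbols all of whose derivatives are $\cO(m)$.
\begin{enumerate}
\item[(F1)] $P$ is essentially self-adjoint on $C_c^\infty$
\cite[Theorem X.38]{RS}. Hence its domain is
$\cD=\{u\in L^2\mid Pu\in L^2\}\subset H^2_{\mathrm{loc}}$.
\item[(F2)] If $f_j\in S(m_j)$, then $f_1^Wf_2^W-(f_1f_2)^W$ has its symbol in
$hS(m_1m_2)$, and $[f_1^W,f_2^W]+ih\{f_1,f_2\}^W$ has its symbol in
$h^2S(m_1m_2)$. If $f\in S(1)$, then $f^W=\cO(1)$, and $f\ge0$ implies
$f^W\ge-Ch$. The bounds are uniform on bounded sets of symbols
\cite[Chapter 4]{Z}.
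\item[(F3)] If $U$ is smooth, real, and equal to $|x|^2+\mathrm{const}$ for
large $|x|$, then $-h^2\Delta+U$ has discrete spectrum. The number of its
eigenvalues in a fixed compact interval $I$ is
$(2\pi h)^{-n}(\Vol\{|\xi|^2+U\in I\}+o(1))$ \cite[Theorem 6.8]{Z}.
\item[(F4)] If $A(z)-1$ is compact and holomorphic on a connected open set, and
$A(z)$ is invertible at one point, then $A(z)^{-1}$ is meromorphic with poles
of finite rank \cite[Theorem C.8]{DZ}.
\item[(F5)] Let $U$ be locally bounded and let $u\in H^2_{\mathrm{loc}}$ solve
$\Delta u=Uu$ on a connected open set. If $u$ vanishes on a nonempty open
subset, it vanishes identically \cite[Appendix to XIII.13]{RS}.
\end{enumerate}

Section 2 constructs the distorted operator, and section 3 proves the
non-trapping estimate after the well has been filled. Section 4 contains the
proofs of Theorems \ref{thm:weyl} and \ref{thm:exp}. The commutator identity
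used there is proved in section 5, which is independent of the other sections
apart from the integration by parts formula \eqref{eq:ibp}.

\section{Complex distortion}
Fix a bounded open set $O\supset\Gi$ disjoint from $\Ge$. For
$0<\varepsilon\le1/2$ and $L>0$, consider the convex open set
\[
\cC=\{x\in\R^n\mid x_1+L>\varepsilon\jx\}.
\]
The function $\varepsilon\jx-x_1$ is Lipschitz, and it is bounded above on
$C(K,\rho)$ when $\varepsilon(1+K)\le1$. Moreover $\jx\ge L/2$ outside $\cC$.
Choosing $\varepsilon$ small and then $L$ large, we may therefore assume the
following.
\begin{itemize}
\item $\cC$ contains $O$ and the supports of $\chi,\chi_1,\chi_2$.
\item On the complex ball of radius $\min(1,\delta_0)$ about any real point
outside $\cC$, $V$ is holomorphic and $|\partial V|\le\beta/6$.
\end{itemize}

Let $\phi\in C^\infty(\R)$ be positive on $(0,\varepsilon)$ and zero elsewhere,
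with $\int\phi=1$. With $\nu(x)=(x_1+L)/\jx$, define
\[
F(x)=\int\bigl(\omega\jx-x_1-L\bigr)_+\phi(\omega)\,d\omega,\qquad
g(x)=\int_{\nu(x)}^\infty\phi(\omega)\,d\omega .
\]
Then $0\le g\le1$, $\{g=0\}=\overline{\cC}$, and $F=0$ on $\cC$.
The function $F$ is convex, being an average of convex functions. Its gradient is
\[
\nabla F=\int_{\nu(x)}^\infty\Bigl(\frac{\omega x}{\jx}-\mathbf{e}_1\Bigr)
\phi(\omega)\,d\omega,\qquad \mathbf{e}_1=(1,0,\dots,0).
\]
Since $\partial^\alpha\nu=\cO(\jx^{-|\alpha|})$ and $\varepsilon\le1/2$, we obtain
\begin{equation}\label{eq:F}
\partial^\alpha\nabla F=\cO(\jx^{-|\alpha|}),\qquad
\partial_1F\le-\tfrac12g,\qquad|\nabla F|\le\tfrac32g .
\end{equation}

Put $\Phi_\theta=x+\theta\nabla F$ and
$B=(\Phi_\theta')^{-1}=(I+\theta F'')^{-1}$, a symmetric matrix.
For small real $\theta$, $\Phi_\theta$ is a diffeomorphism and
$U_\theta u=(\det\Phi_\theta')^{1/2}\,u\circ\Phi_\theta$ is unitary.
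The chain rule gives
$U_\theta D_jU_\theta^{-1}=\frac12\sum_k(B_{jk}D_k+D_kB_{jk})$.
Hence $U_\theta PU_\theta^{-1}$ acts on $C_c^\infty$ as
\[
P_\theta=hD\cdot B^2hD+V_\beta\circ\Phi_\theta+h^2k_\theta,
\]
where $k_\theta=\sum_j\bigl(\frac14d_j^2-\frac12\sum_k\partial_k(B_{jk}d_j)\bigr)$
and $d_j=\sum_k\partial_kB_{jk}$.
This formula also defines $P_\theta$ for small complex $\theta$. Its
coefficients agree with those of $P$ on $\cC$. By \eqref{eq:F} and Cauchy's
estimates, $B$, $k_\theta$ and $V_\beta\circ\Phi_\theta-V_\beta$ belong to
$C_b^\infty$.

The transpose of a bounded operator $A$ is $u\mapsto\overline{A^*\bar u}$.
Transposition reverses products and preserves norm, rank and compactness.
We shall also use the following consequence of the blow-up of the resolvent at
the boundary of the spectrum.
\begin{quote}
$(*)$ Let $A$ be closed, and let $\|(z-A)u\|\ge c\|u\|$, with a fixed $c>0$,
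for all $z$ in a connected set. If this set meets the resolvent set of $A$,
it is contained in it.
\end{quote}

\begin{prop}\label{prop:Q}
Fix $\tau>0$ sufficiently small. For small $h$, $Q=P_{i\tau}$ extends from
$C_c^\infty$ to a closed operator on $\cD$ with core $C_c^\infty$, and the
following hold.
\begin{enumerate}
\item[(i)] $\im\langle Qu,u\rangle\le-\frac14\beta\tau\langle gu,u\rangle
+Ch^2\|u\|^2$ for $u\in\cD$.
\item[(ii)] For any bounded real function $W$, the resolvent $(z-Q-W)^{-1}$
exists for $\im z>1/2$. Wherever it exists, it equals its transpose.
\item[(iii)] If $f_1,f_2\in L^\infty$ vanish outside $\cC$, then
$f_1R_+(z)f_2=f_1(z-Q)^{-1}f_2$ for $\im z>1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:F},
$P_\theta-P=\jx^{-1}\sum_{|\alpha|\le2}c_\alpha(hD)^\alpha+c$, where $c_\alpha$
and $c$ are holomorphic in $\theta$ with values in $L^\infty$, and are
$\cO(|\theta|)$ uniformly in $h\le1$. By (F2),
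$\jx^{-1}(hD)^\alpha(1-h^2\Delta)^{-1}\jx=\cO(1)$ for $|\alpha|\le2$.
As $\jx^{-1}V_\beta$ is bounded,
\[
\|\jx^{-1}(hD)^\alpha u\|\le C\|\jx^{-1}(1-h^2\Delta)u\|\le C'(\|Pu\|+\|u\|),
\qquad u\in C_c^\infty .
\]
Choose $\tau$ so that $\|(P_\theta-P)u\|\le\frac14(\|Pu\|+\|u\|)$ for
$|\theta|<2\tau$. Then $P_\theta$ is closed on $\cD$ with core $C_c^\infty$.
By the Neumann series, $(iy-P_\theta)^{-1}$ exists for $y\ge1$ and is
holomorphic in $\theta$, and $(iy-Q-W)^{-1}$ exists for large $y$.

Let $\theta=i\tau$. Diagonalizing $F''\ge0$, we see that $B^2$ has eigenvalues
$(1+i\tau\mu)^{-2}$ with $\mu\ge0$ bounded. Hence $\im B^2\le0$, and
$\re B^2\ge1/2$ if $\tau$ is small. By \eqref{eq:F},
\[
\im V_\beta\circ\Phi_{i\tau}\le\beta\tau\,\partial_1F+\tfrac16\beta\tau|\nabla F|
\le-\tfrac14\beta\tau g .
\]
This proves (i). The existence statement in (ii) follows from (i) and $(*)$.
The statement on the transpose follows from $\int(Qu)v=\int u(Qv)$ for
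$u,v\in\cD$.

For real $\theta$, the closed operators $P_\theta$ and $U_\theta PU_\theta^{-1}$
agree on a common core, so they are equal. Since $\Phi_\theta$ fixes $\cC$
pointwise, $f_1U_\theta=f_1$ and $U_\theta^{-1}f_2=f_2$. Thus
$f_1(iy-P_\theta)^{-1}f_2=f_1R_+(iy)f_2$ for $y\ge1$. Analytic continuation,
first in $\theta$ and then in $z$, gives (iii).
\end{proof}

\section{Non-trapping estimate}
We fill the well. Take $0\le W\in C_c^\infty(O)$ with $V_\beta+W>b$ on $\Gi$.
Then $V_\beta+W>b$ on $O$, $\{V_\beta+W\le b\}=\Ge$, and $W=0$ near $\Ge$. Set
\[
Q_0=Q+W,\qquad R_0(z)=(z-Q_0)^{-1},\qquad\gamma=Mh\log(1/h),
\]
where $M\ge1$ is a parameter. From now on the implied constants and the
required smallness of $h$ may depend on $M$.

\begin{prop}\label{prop:nt}
There are $\eta,T>0$, independent of $M$, such that for small $h$ the resolvent
$R_0(z)$ exists and
\[
\|R_0(z)\|\le h^{-TM-1}\qquad\text{for }
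z\in\Lambda:=[a-\eta,b+\eta]+i[-\gamma,\infty).
\]
\end{prop}

\begin{proof}
\emph{Escape function.}
Let $\varphi_t$ be the Hamilton flow of $p_0=p+W$. It is complete because
$\nabla(V_\beta+W)$ is bounded. The set
\[
\Sigma=\{(x,\xi)\mid g(x)=0,\ a\le p_0(x,\xi)\le b\}
\]
is compact, since $x_1\ge\varepsilon\jx-L$ on it.
Every forward trajectory starting in $\Sigma$ enters $\{g>0\}$. Otherwise it
would stay in $\Sigma$, and any of its limit points would have its whole
trajectory in $\Sigma$. That trajectory would lie over $\Ge$, near which
$p_0=p$, contrary to Assumption 2. By compactness there is $t_0$ with
$\int_0^{t_0}g\circ\varphi_t\,dt>0$ on $\Sigma$. For
$G_0=\int_0^{t_0}(t_0-t)\,g\circ\varphi_t\,dt$ we have
\[
\{p_0,G_0\}=-t_0g+\int_0^{t_0}g\circ\varphi_t\,dt>0\quad\text{on }\Sigma .
\]
Multiplying $G_0$ by a constant and a cutoff, we get a real
$G\in C_c^\infty(T^*\R^n)$ with $\{p_0,G\}>4$ on $\Sigma$.
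We put $T=1+2\sup_{0<h\le1}\|G^W\|$.

\emph{A symbol inequality.}
With $\theta=i\tau$, let
\[
q=\xi\cdot B^2\xi+V_\beta\circ\Phi_{i\tau}+W,\qquad m=|\xi|^2+\jx,\qquad
f_\lambda=(q-\lambda)/m .
\]
Then $q\in S(m)$, $f_\lambda\in S(1)$, and $Q_0-q^W$ is $h^2$ times a function
in $C_b^\infty$. As $q=p_0$ over $\cC$, we have $\{q,G\}=\{p_0,G\}$ on $\Sigma$.
Where $g\le1/2$, $\nu$ is bounded below by a positive constant, and so
$\re q\ge cm-C$ with $c>0$. Thus the function $g+|f_\lambda|^2$ on
$T^*\R^n\times[a,b]$ is bounded away from zero outside a compact set, and it
vanishes only when $(x,\xi)\in\Sigma$. It is therefore bounded away from zero
where $\re\{q,G\}\le4$. Since $\{q,G\}$ is bounded, there is $C_1$ such that
\begin{equation}\label{eq:symbol}
\re\{q,G\}+C_1\bigl(g+|f_\lambda|^2\bigr)
\end{equation}
is at least $4$ on $T^*\R^n$ for $\lambda\in[a,b]$. For small $\eta$ it is at
least $3$ for $\lambda\in[a-\eta,b+\eta]$. For these $\lambda$ and for $u$ in
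the Schwartz space $\mathscr S$ with $\|u\|=1$, (F2) gives
\begin{equation}\label{eq:garding}
\re\langle\{q,G\}^Wu,u\rangle+C_1\langle gu,u\rangle+C_1\|f_\lambda^Wu\|^2\ge3-Ch .
\end{equation}

\emph{Conjugation.}
Let $s=\gamma/h$. The operators $e^{\pm sG^W}$ preserve $\mathscr S$, because
$G^W$ maps $L^2$ into $\mathscr S$, and their norms are at most $h^{-TM/2}$.
Expand $\widetilde Q=e^{-sG^W}Q_0e^{sG^W}$ in $s$ by Taylor's formula.
For $k\ge1$, the $k$-fold commutator of $Q_0$ with $G^W$ is $\cO(h^k)$ by (F2).
So the term of order $k$ is $\cO(\gamma^k)$, and the remainder of order $N$ is
$\cO(\gamma^Nh^{-TM})$. Taking $N>TM+2$, we obtain on $\mathscr S$
\begin{equation}\label{eq:conj}
\widetilde Q=Q_0-i\gamma\{q,G\}^W+\cO(\gamma^2).
\end{equation}

Let $\lambda=\re z\in[a-\eta,b+\eta]$ and $|\im z|\le\gamma$. Suppose that
$u\in\mathscr S$, $\|u\|=1$ and $\|(\widetilde Q-z)u\|\le\gamma$. Then
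$\|(Q_0-\lambda)u\|=\cO(\gamma)$ by \eqref{eq:conj}. Since
$f_\lambda^W=(1/m)^W(Q_0-\lambda)+\cO(h)$, also $\|f_\lambda^Wu\|=\cO(\gamma)$.
For small $h$ we have $\beta\tau/4\ge C_1\gamma$, so
Proposition~\ref{prop:Q}(i), \eqref{eq:conj} and \eqref{eq:garding} give
\begin{align*}
\gamma\ge-\im\langle(\widetilde Q-z)u,u\rangle
&\ge-\gamma+\gamma\bigl(C_1\langle gu,u\rangle+\re\langle\{q,G\}^Wu,u\rangle\bigr)
-C\gamma^2\\
&\ge(2-o(1))\gamma .
\end{align*}
This is impossible for small $h$. Hence $\|(\widetilde Q-z)u\|\ge\gamma\|u\|$
on $\mathscr S$. Undoing the conjugation, we get
$\|(Q_0-z)u\|\ge h^{TM+1}\|u\|$ on $\mathscr S$, and so on $\cD$.
For $\im z\ge\gamma$ the same bound follows from Proposition~\ref{prop:Q}(i).
Now $(*)$ and Proposition~\ref{prop:Q}(ii) finish the proof.
\end{proof}

\section{Shape resonance model}
Take $\chi_0,\widetilde\chi_0\in C_c^\infty(O;[0,1])$ with $\chi_0=1$ near
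$\supp W$ and $\widetilde\chi_0=1$ near $\supp\chi_0$. Define
\[
\Vi=\widetilde\chi_0V_\beta+(1-\widetilde\chi_0)(|x|^2+b+1),\qquad
H=-h^2\Delta+\Vi,\qquad H_0=H+W .
\]
Then $\{\Vi\le b\}=\Gi$, $\Vi=V_\beta$ on $\Gi$, and $H_0=Q_0$ near
$\supp\chi_0$. Moreover $\Vi+W\ge b+2\eta_0$ for some $\eta_0>0$, and we may
assume $\eta\le\eta_0$. We write
\begin{gather*}
R(z)=(z-Q)^{-1},\qquad r(z)=(z-H)^{-1},\qquad r_0(z)=(z-H_0)^{-1},\\
d(z)=\dist(z,\sigma(H)).
\end{gather*}
Note that $r_0$ is holomorphic near $\Lambda$ and equals its transpose.

\subsection{Resolvent estimate}
For real $U$ and real $\zeta$, integration by parts gives
\begin{equation}\label{eq:ibp}
\re\langle(-h^2\Delta+U)u,\zeta^2u\rangle
=\|h\nabla(\zeta u)\|^2+\int\bigl(U\zeta^2-h^2|\nabla\zeta|^2\bigr)|u|^2\,dx .
\end{equation}
The following lemma is the only tunneling estimate that we need.

\begin{lemma}\label{lem:tunnel}
There is $S>0$, independent of $M$, such that for $z\in\Lambda$,
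\[
\|(R_0-r_0)W\|=\|W(R_0-r_0)\|\le Ch^{-TM-1}e^{-2S/h}.
\]
\end{lemma}

\begin{proof}
The two operators are transposes of each other. Take a real
$\varphi\in C_b^\infty$ which is $0$ on $\supp W$ and $1$ near
$\supp(1-\chi_0)$. Fix $S>0$ with $4S^2|\nabla\varphi|^2\le\eta_0/2$.
Let $f\in L^2$, $u=r_0Wf$ and $\zeta=e^{2S\varphi/h}$. Since $\zeta W=W$,
\eqref{eq:ibp} with $U=\Vi+W-\re z\ge\eta_0$ yields
\[
\|h\nabla(\zeta u)\|^2+\tfrac12\eta_0\|\zeta u\|^2\le\|Wf\|\,\|\zeta u\| .
\]
Consequently $\|(1-\chi_0)u\|+\|[H_0,\chi_0]u\|\le Ce^{-2S/h}\|f\|$.
On the other hand, $(z-Q_0)\chi_0u=Wf-[H_0,\chi_0]u$, so that
\[
(R_0-r_0)Wf=R_0[H_0,\chi_0]u-(1-\chi_0)u .
\]
It remains to apply Proposition~\ref{prop:nt}.
\end{proof}

\begin{prop}\label{prop:res}
For small $h$, $R(z)$ is meromorphic near $\Lambda$ with poles of finite rank.
Every pole $z\in\Lambda$ satisfies $d(z)<e^{-S/h}$.
If $z\in\Lambda$ and $d(z)\ge h^{n+1}$, then
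\begin{equation}\label{eq:res}
\|R\|\le Ch^{-TM-n-2},\qquad R-R_0=r-r_0+\cO(e^{-S/h}).
\end{equation}
\end{prop}

\begin{proof}
We factor
\begin{equation}\label{eq:factor}
z-Q=(z-Q_0)(1+R_0W),\qquad z-H=(z-H_0)(1+r_0W).
\end{equation}
For $z\notin\sigma(H)$, the inverse $(1+r_0W)^{-1}=1-rW$ has norm at most
$1+C/d(z)$. If $d(z)\ge e^{-S/h}$, Lemma~\ref{lem:tunnel} and the Neumann series
show that $1+R_0W$ is invertible, with
\[
\|(1+R_0W)^{-1}\|\le2(1+C/d(z)).
\]
The operator $WR_0$ is compact because $\cD\subset H^2_{\mathrm{loc}}$, and so
is its transpose $R_0W$. By (F4), $R=(1+R_0W)^{-1}R_0$ is meromorphic with poles
of finite rank. The location of the poles and the first bound in
\eqref{eq:res} follow.

For the second bound, the resolvent identities $R-R_0=-RWR_0$ and
$r-r_0=-rWr_0$ give
\[
(R-R_0)-(r-r_0)=-(R-r)WR_0-rW(R_0-r_0),
\]
and we have
\[
(R-r)W=(1+r_0W)^{-1}-(1+R_0W)^{-1}=(1+R_0W)^{-1}(R_0-r_0)W(1+r_0W)^{-1}.
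\]
By Lemma~\ref{lem:tunnel}, both terms are $\cO(h^{-N}e^{-2S/h})$ for some $N$.
\end{proof}

By Proposition~\ref{prop:Q}(iii), for bounded $f_1,f_2$ vanishing outside $\cC$,
the meromorphic continuation of $f_1R_+f_2$ to $\Lambda$ is $f_1Rf_2$.
We check that the cutoffs $\chi_1,\chi_2$ lose no poles. For an eigenvalue
$z\in\Lambda$ of $Q$, let $\Pi_z=\frac1{2\pi i}\oint_zR(\zeta)\,d\zeta$ be its
Riesz projection.

\begin{lemma}\label{lem:mult}
The resonances in $\Lambda$ are the eigenvalues of $Q$ in $\Lambda$, and
$m_z=\rank\Pi_z$. They all satisfy $-e^{-S/h}<\im z\le0$.
\end{lemma}

\begin{proof}
Suppose that $0\ne u\in\Ran\Pi_z$ and $\chi_ju=0$. Then all the functions
$(Q-z)^ku$ vanish on a nonempty open subset of $\cC$, and the last nonzero one,
$v$, satisfies $Qv=zv$. As $Q=P$ on $\cC$, (F5) gives $v=0$ on
$\cC\supset\supp W$. Hence $Q_0v=zv$, contradicting Proposition~\ref{prop:nt}.

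So $\chi_1$ and $\chi_2$ are injective on $\Ran\Pi_z$. By transposition,
$\rank\Pi_z\chi_2=\rank\chi_2\Pi_z=\rank\Pi_z$, which means
$\Ran\Pi_z\chi_2=\Ran\Pi_z$. Therefore
$m_z=\rank\chi_1\Pi_z\chi_2=\rank\Pi_z$. Finally, $\im z\le0$ because $R_+$ is
holomorphic in the upper half plane, and $|\im z|\le d(z)<e^{-S/h}$.
\end{proof}

\subsection{The Weyl law}
Call $\lambda\in[a-\eta,b+\eta]$ \emph{admissible} if $d(\lambda)\ge h^{n+1}$.
By (F3), $H$ has $\cO(h^{-n})$ eigenvalues in any fixed bounded interval. So
every fixed open subinterval of $[a-\eta,b+\eta]$ contains admissible points
when $h$ is small. For admissible $a'<b'$, let $\Gamma$ be the positively
oriented boundary of the rectangle
\[
[a',b']+i[-\gamma,\gamma].
\]
Then $d(z)\ge h^{n+1}$ on $\Gamma$, so \eqref{eq:res} holds there.
By Lemma~\ref{lem:mult}, the resonances enclosed by $\Gamma$ are exactly those
in $[a',b']-i[0,e^{-S/h}]$, and also exactly those in $[a',b']-i[0,h]$.

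\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Take $M=1$ and integrate the second formula of \eqref{eq:res} over $\Gamma$.
Since $R_0$ and $r_0$ are holomorphic,
\[
\frac1{2\pi i}\oint_\Gamma R(z)\,dz=\one_{[a',b']}(H)+\cO(e^{-S/h}).
\]
Two projections at distance less than $1$ have the same rank. Thus the number
of resonances in $[a',b']-i[0,e^{-S/h}]$ equals the number $\mathcal N([a',b'])$
of eigenvalues of $H$ in $[a',b']$.

Fix a small $\eta'>0$. Choose admissible endpoints within $\eta'$ of $a$ and
$b$, first inside $[a,b]$ and then outside. For small $h$ we obtain
\[
\mathcal N([a+\eta',b-\eta'])\le\#\bigl(\Res(P)\cap([a,b]-i[0,e^{-S/h}])\bigr)
\le\mathcal N([a-\eta',b+\eta']).
\]
Apply (F3) and let $\eta'\to0$. The level sets of $|\xi|^2+\Vi$ have measure
zero, since their fibers over $x$ do. So the limit in the theorem exists and
equals the volume of
\[
\{a\le|\xi|^2+\Vi\le b\}=\{x\in\Gi,\ a\le p\le b\}.
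\]
A trajectory of energy at most $b$ which starts over $\Gi$ stays over $\Gi$.
Together with Assumption 2, this shows that the last set is $K_{[a,b]}$.
\end{proof}

\subsection{Resonance expansion}
The following proposition is proved in section 5.

\begin{prop}\label{prop:comm}
Let $\chi$ and $\psi$ be as in Theorem~\ref{thm:exp}.
\begin{enumerate}
\item[(i)] For $N\ge1$ and $z\in\C\setminus[a,b]$, there are bounded operators
$Y(z)$ and $Z(z)$ such that $\Ran Y(z)\subset\cD$, all functions in their
ranges are supported in $\supp\chi$, and
\[
\chi\psi(P)=(z-P)Y(z)+Z(z),\qquad\|Z(z)\|\le C_Nh^N\dist(z,[a,b])^{-N}.
\]
\item[(ii)] For every $\eta'>0$,
$\one_{\R\setminus[a-\eta',b+\eta']}(P)\,\chi\psi(P)=\cO(h^\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $\eta'=\frac12\min(\delta,\eta)$ and choose admissible points
\[
a(h)\in(a-2\eta',a-\eta'),\qquad b(h)\in(b+\eta',b+2\eta').
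\]
They do not depend on $M$. Let $\Gamma$ be the contour above with $a'=a(h)$ and
$b'=b(h)$. By the residue theorem,
\begin{equation}\label{eq:residue}
\sum_{z\in\Res(P)\cap\Omega(h)}\Res_{\zeta=z}
\bigl(e^{-it\zeta/h}\chi R_+(\zeta)\chi\bigr)
=\frac1{2\pi i}\oint_\Gamma e^{-itz/h}\chi R(z)\chi\,dz .
\end{equation}

Let $\kappa$ be the function equal to $1$ on $(a',b')$, to $1/2$ at $a'$ and
$b'$, and to $0$ elsewhere on $\R$. For fixed $t$ and $h$, and $\lambda\in\R$,
\[
e^{-it\lambda/h}\kappa(\lambda)=\lim_{\epsilon\to0}\frac1{2\pi i}
\int_{\Gamma\cap\{|\im z|>\epsilon\}}\frac{e^{-itz/h}}{z-\lambda}\,dz .
\]
The convergence is bounded in $\lambda$. Indeed, on the side $\re z=a'$,
replacing $e^{-itz/h}$ by $e^{-ita'/h}$ changes the integrand by a bounded
function, and the truncated integral of $(z-\lambda)^{-1}$ has modulus at most
$\pi$. The side $\re z=b'$ is the same. The spectral theorem thus gives
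Stone's formula in the form
\begin{equation}\label{eq:stone}
\chi e^{-itP/h}\kappa(P)\chi=\lim_{\epsilon\to0}\frac1{2\pi i}
\int_{\Gamma\cap\{|\im z|>\epsilon\}}e^{-itz/h}\chi(z-P)^{-1}\chi\,dz ,
\end{equation}
with a strong limit.

The integrands in \eqref{eq:residue} and \eqref{eq:stone} coincide for
$\im z>0$. Also $(1-\kappa(P))\chi\psi(P)=\cO(h^\infty)$ by
Proposition~\ref{prop:comm}(ii). Hence, up to $\cO(h^\infty)$ uniformly in $t$,
the remainder in Theorem~\ref{thm:exp} is
\begin{equation}\label{eq:remainder}
\frac1{2\pi i}\int_{\Gamma\cap\{\im z<0\}}e^{-itz/h}\chi J(z)\chi\psi(P)\,dz,
\qquad J(z)=(z-P)^{-1}-R(z).
\end{equation}
The integrand is bounded, as we now check. Let $\chi^\sharp$ be the indicator
function of $\supp\chi$. For $z\in\Gamma$ with $\im z<0$, the adjoint of
$\chi(z-P)^{-1}\chi^\sharp$ is $\chi^\sharp R(\bar z)\bar\chi$, and
$\bar z\in\Gamma$. So \eqref{eq:res} gives
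\begin{equation}\label{eq:J}
\|\chi J(z)\chi^\sharp\|\le Ch^{-TM-n-2}.
\end{equation}

Let $t\ge T+1$. On the bottom side of $\Gamma$ we have
$|e^{-itz/h}|=h^{tM}\le h^{TM+M}$. By \eqref{eq:J}, this side contributes
$\cO(h^{M-n-2})$ to \eqref{eq:remainder}.

On the two vertical segments, $|e^{-itz/h}|\le1$ and $\dist(z,[a,b])\ge\eta'$.
Apply Proposition~\ref{prop:comm}(i) with $N\ge TM+M$. The functions in
$\Ran Y(z)$ are supported in $\cC$, so $(z-P)Y(z)=(z-Q)Y(z)$, and $J(z)$
annihilates this term. Therefore
\[
\chi J(z)\chi\psi(P)=\chi J(z)\chi^\sharp Z(z)=\cO(h^{M-n-2}).
\]
Since $M$ is arbitrary and $T$ does not depend on it, the theorem holds with
$C=T+1$.
\end{proof}

\section{Commutator calculation}
Let $E=\one_{[a,b]}(P)$. The functions in $\Ran E$ are smooth by elliptic
regularity. We first bound their derivatives on half spaces, where $V_\beta$ is
bounded below.

\begin{lemma}\label{lem:elliptic}
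For every $\ell\in\R$ and every multi-index $\alpha$, there is $C$ such that
$\|(hD)^\alpha u\|_{L^2(x_1>\ell)}\le C\|u\|$ for $u\in\Ran E$ and $0<h\le1$.
\end{lemma}

\begin{proof}
The case $\alpha=0$ is trivial. Assume the claim for all $\ell$ and all orders
up to $k$. Let $|\alpha|=k$ and $v=(hD)^\alpha u$. Then
\[
Pv=(hD)^\alpha Pu+[V_\beta,(hD)^\alpha]u .
\]
Here $Pu\in\Ran E$ and $\|Pu\|\le C\|u\|$. The commutator has order less than
$k$ and bounded coefficients. So $v$ and $Pv$ are $\cO(\|u\|)$ in
$L^2(x_1>\ell-1)$. Let $\zeta\in C_c^\infty(\{x_1>\ell-1\};[0,1])$ with
$|\nabla\zeta|\le2$. As $V_\beta$ is bounded below on this half space,
\eqref{eq:ibp} gives $\|h\nabla(\zeta v)\|\le C\|u\|$ with $C$ independent of
$\zeta$. We can take $\zeta=1$ on any bounded subset of $\{x_1>\ell\}$, and the
claim follows for order $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
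Set $A_0=\chi$ and $A_{k+1}=[P,A_k]$. Since $\nabla V_\beta\in C_b^\infty$,
induction on $k$ shows that
\[
A_k=h^k\sum_{|\alpha|\le k}c_{k,\alpha}(x;h)(hD)^\alpha,
\]
with coefficients bounded in $C_b^\infty$ and supported in $\supp\chi$.
A cone lies in a half space $\{x_1>\ell\}$, so Lemma~\ref{lem:elliptic} gives
$A_kE=\cO(h^k)$. Moreover $PA_kE=A_kEPE+A_{k+1}E$ is bounded, whence
$\Ran A_kE\subset\cD$ by (F1).

For $z\notin[a,b]$, let $\psi_k(z)$ be the function
$\lambda\mapsto(z-\lambda)^{-k}\psi(\lambda)$ of the operator $P$. Then
$\psi_k(z)=E\psi_k(z)$, and
\[
(z-P)A_k\psi_{k+1}(z)=A_k\psi_k(z)-A_{k+1}\psi_{k+1}(z).
\]
Summing over $0\le k<N$ proves (i), with
\[
Y(z)=\sum_{k=0}^{N-1}A_k\psi_{k+1}(z),\qquad Z(z)=A_N\psi_N(z).
\]

For (ii), let $E'=\one_{\R\setminus[a-\eta',b+\eta']}(P)$. The operator
$X(z)=E'(z-P)^{-1}$ is holomorphic and bounded by $2/\eta'$ on the closed disc
with diameter $[a-\eta'/2,b+\eta'/2]$. On the boundary circle, (i) gives
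\[
X(z)\chi\psi(P)=E'Y(z)+\cO(h^N).
\]
Integrate over this circle. The left side gives zero, while
$\frac1{2\pi i}\oint Y(z)\,dz=\chi\psi(P)$ by Cauchy's formula. Hence
$E'\chi\psi(P)=\cO(h^N)$ for every $N$.
\end{proof}

\end{document}
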